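% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\tolerance=10000

\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Hom{{\rm Hom}}
\def\C{{\bf C}}
\def\vac{{\bf 1}}

\proclaim The conformal weights of irrational affine-Virasoro constructions.

\beginsection Contents.

\item{1.} Introduction.
\item{2.} Virasoro vectors.
\item{3.} The limiting measure.
\item{4.} Galois conjugates.
\item{5.} Arbitrary irrational central charge.
\item{6.} Examples from graphs.

\proclaim 1.~Introduction.

In this paper we prove that a unitary affine-Virasoro construction with
irrational central charge never has a discrete set of conformal weights if
it is defined over a totally real number field. We also give a weaker result
which holds with no condition on the field.

Halpern and Kiritsis [H-K], and independently Morozov et al.\ [M], found the
equations which say that a quadratic expression $e$ in the currents of an
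affine Lie algebra generates a Virasoro algebra. At positive integer level
there are many unitary solutions with irrational central charge
[H-K-O-P-Y]. Each solution commutes with a second one, $f=\omega-e$, where
$\omega$ is the Sugawara vector. The programme reviewed in [H-K-O-C] is to
make a conformal field theory with stress tensor $e$ by factoring $f$ out of
the Wess-Zumino-Witten model, as one does for cosets. Theories of this kind
still appear in the very short list of compact unitary irrational conformal
field theories given in [A-B].

The standard coset model has a spinless field of dimension $2h$ for every
highest weight $h$ of $e$. The analogous irrational theory can only be
compact if there are finitely many weights below each bound. As far as we
know it has not been decided for any irrational solution whether this is so.
The weights are the eigenvalues of a sequence of larger and larger matrices,
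and the algebra of fields commuting with $f$, which would be the chiral
algebra of the theory, is usually unknown.

We work in any unitary rational vertex operator algebra $V$ satisfying the
conditions of section 2. For a unitary Virasoro vector $e\in V$ we write
$\Sigma(e)$ for the set of eigenvalues of $e_0$ on $V$. A conjugate of $e$
is its image under a semilinear automorphism of $V$. For example, we get a
conjugate of an affine-Virasoro construction by applying an automorphism of
$\C$ to its coefficients.

\proclaim Theorem 1.1. Suppose that $e$ is a unitary Virasoro vector of
central charge $a$, and that some unitary conjugate of $e$ has central
charge $a'\ne a$. Then $\Sigma(e)$ has an accumulation point
$h_0\le(a-1)/24$, and $\Sigma(e)$ is dense modulo 1. If $a'<a$ then the
closure of $\Sigma(e)$ contains the whole half line $[h_0,\infty)$.

The hypothesis holds whenever $a$ is irrational and the coefficients of $e$
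lie in a totally real field, such as a real quadratic field. In section 6 we
check it for all the irrational solutions that Halpern and Obers [H-O]
attach to graphs, at all large levels. The theorem shows that the theory
with a spinless field for every highest weight has infinitely many fields of
dimension less than $(a-1)/12+\epsilon$, for each $\epsilon>0$. So it is not
compact, and its partition function diverges at every temperature.

For an arbitrary irrational $a$ we can prove accumulation except in one
case. Let $A$ be the commutant of $f$, and let
$\chi_A(t)=\Tr_A\exp(-2\pi t(e_0-a/24))$. We will see that the limits
$$a_*=\lim_{t\to0}{12t\over\pi}\log\chi_A(t),\qquad
C_A=\lim_{t\to0}\chi_A(t)\exp(-\pi a_*/12t)$$
always exist.

\proclaim Theorem 1.2. Suppose that $e$ is any unitary Virasoro vector with
irrational central charge $a$. Then $1\le a_*\le a$, and $h_0=(a-a_*)/24$ is
an accumulation point of $\Sigma(e)$, except possibly when $a_*<a$ and
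$C_A>0$. The exception does not occur if $A$ is freely generated by finitely
many fields. If $A$ is generated by $e$, then the closure of $\Sigma(e)$
contains $[(a-1)/24,\infty)$.

Two questions are left open. We know no unitary vertex operator algebra with
$a_*<a$ and $C_A>0$, but we have not proved that there is none, so we do not
prove accumulation for every irrational $a$. Also we do not rule out a
compact theory which uses only some of the weights, or which pairs left and
right weights off the diagonal as a free boson of irrational radius does.

The idea of the proof is to look at the distribution of $e_0$ on states
where $f_0$ is very large. In section 3 we show that this distribution has a
limit, which is essentially the modular transform of $\chi_A$. We do not
know $\chi_A$. However Galois conjugation preserves the dimensions of all
eigenspaces while changing the central charge, and in section 4 we show that
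this alone forces the weights to accumulate. Section 5 proves theorem 1.2,
and section 6 gives examples.

The two variable characters that we use were introduced for affine-Virasoro
constructions by Halpern and Sochen [H-S], and their modular invariance is
due to Krauel and Miyamoto [K-M]. The limit in section 3 is a chiral version
of the lightcone limit in the modular bootstrap [C-L-W-Y], [P-Q-R]. There it
shows that twists accumulate in a theory assumed to have no extra currents,
and the last statement of theorem 1.2 is the analogue of this. Theorem 1.1
assumes nothing about currents. The use of automorphisms of $\C$ on
characters goes back to Anderson and Moore [A-M], who proved that a theory
with finitely many characters has rational central charge. Their argument,
which we use in lemma 5.2, depends on a differential equation of finite
order, and does not apply to an infinite discrete spectrum.

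\proclaim 2.~Virasoro vectors.

In this section we fix notation and state the results that we quote.

Throughout, $V$ is a simple unitary vertex operator algebra in the sense of
[D-L], with vacuum $\vac$, conformal vector $\omega$, central charge $c$ and
antilinear involution $\theta$. We assume that $V$ is rational and
$C_2$-cofinite, and that its irreducible modules $M_0=V,M_1,\ldots,M_r$ are
unitary. The simple affine vertex operator algebras of positive integer
level and the algebras of positive definite even lattices satisfy these
conditions.

We write $u_{(j)}v$ for the products in $V$, and
$Y(u,z)=\sum u_mz^{-m-d}$ if $u$ has weight $d$. If also $L_1u=0$, then the
adjoint of $u_m$ on each $M_i$ is $(-1)^d(\theta u)_{-m}$. We use the
following three results.

\item{(1)} (Zhu [Z].) Put $T_i(v,\tau)=\Tr_{M_i}v_0q^{L_0-c/24}$, where
$q=\exp(2\pi i\tau)$. There is a matrix $S$ such that
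$T_i(v,-1/\tau)=\tau^w\sum_jS_{ij}T_j(v,\tau)$ for every $v$ of weight $w$
in Zhu's square bracket grading.
\item{(2)} (Dong, Li and Mason [D-L-M].) The number $c$ and the eigenvalues
of $L_0$ on the $M_i$ are rational.
\item{(3)} (Huang [H].) The matrix $S$ is symmetric, and $S_{0j}\ne0$ for
all $j$.

By unitarity the weights of $M_j$ are positive for $j\ne0$. So (1) and (3)
give
$$S_{0j}=\lim_{t\to0}\exp(-\pi c/12t)\Tr_{M_j}\exp(-2\pi tL_0)>0.
\eqno{2.1}$$

\proclaim Definition 2.2. A {\bf Virasoro vector} of central charge $a$ is a
vector $e\in V_2$ with $L_1e=0$ whose modes $e_m$ satisfy the Virasoro
relations with central charge $a$. It is {\bf unitary} if $\theta e=e$.

Suppose that $e$ is a unitary Virasoro vector. By [F-Z, section 5],
$f=\omega-e$ is a Virasoro vector of central charge $b=c-a$ whose modes
commute with those of $e$, and it is also unitary. So $e_0$ and $f_0$ are
commuting self adjoint operators with sum $L_0$ on each weight space of
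$M_i$.

Their eigenvalues are nonnegative. To see this, take an eigenvector of $e_0$
with eigenvalue $h$ and apply $e_1$ as often as possible without getting 0,
say $m$ times. The resulting vector $v$ satisfies
$\|e_{-1}v\|^2=2(h-m)\|v\|^2$, so $h\ge m$.

Let $K_j$ be the kernel of $f_0$ on $M_j$. It is also the kernel of
$f_{-1}$, because $\|f_{-1}v\|^2=\|f_1v\|^2+2(f_0v,v)$ and $f_1$ lowers the
eigenvalue of $f_0$. In particular $K_0$ is the commutant $A$ of $f$. This
is a simple unitary vertex operator algebra with conformal vector $e$. We
write $B$ for the commutant of $e$, and we put
$$\chi_{K_j}(t)=\Tr_{K_j}\exp(-2\pi t(e_0-a/24)).$$
Note that $e_0=L_0$ on $K_j$.

\proclaim Definition 2.3. Let $\sigma$ be an automorphism of the field $\C$.
A $\sigma$-{\bf linear automorphism} of $V$ is an additive bijection
$\gamma$ which fixes $\omega$, preserves all the products $u_{(j)}v$, and
satisfies $\gamma(\lambda v)=\sigma(\lambda)\gamma(v)$. The vectors
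$\gamma(e)$, for all $\sigma$ and $\gamma$, are the {\bf conjugates} of $e$.

The conjugate $\gamma(e)$ is a Virasoro vector of central charge
$\sigma(a)$. It need not be unitary.

{\bf Example 2.4.} Let $V$ be the simple affine vertex operator algebra of a
compact simple Lie algebra at a positive integer level. Choose a basis of
the compact Lie algebra with rational structure constants. The monomials in
the modes of the basis elements span a rational form of $V$ which is fixed
by $\theta$, so every automorphism of $\C$ gives a semilinear automorphism
of $V$. An affine-Virasoro construction is a Virasoro vector
$$e=\sum_{x,y}L^{xy}x_{-1}y_{-1}\vac,$$
where $x$ and $y$ run through the basis and $L^{xy}$ is symmetric. It is
unitary if the $L^{xy}$ are real. Suppose that they lie in a totally real
field and that $a$ is irrational. Then any $\sigma$ with $\sigma(a)\ne a$
gives a conjugate as in theorem 1.1.

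\proclaim 3.~The limiting measure.

In this section $e$ is any unitary Virasoro vector, and we find the
distribution of $e_0$ when $f_0$ is at infinite temperature. For $\tau_1$
and $\tau_2$ in the upper half plane put
$$Z_i(\tau_1,\tau_2)=\Tr_{M_i}q_1^{e_0-a/24}q_2^{f_0-b/24}.$$
This converges absolutely and locally uniformly, because $e_0$ and $f_0$ are
nonnegative with sum $L_0$.

The next lemma is a case of the main theorem of [K-M]. We include a short
proof.

\proclaim Lemma 3.1.
$Z_i(-1/\tau_1,-1/\tau_2)=\sum_jS_{ij}Z_j(\tau_1,\tau_2)$.

Proof. Let $e[m]$ be the square bracket Virasoro modes of $e-a\vac/24$, and
put $v_n=e[-2]^n\vac$. On the subalgebra generated by $e$ we have $L_m=e_m$
for $m\ge-1$, so $v_n$ has square bracket weight $2n$ in $V$.

Let $W$ be a highest weight module for the $e_m$, and put
$T_W(v)=\Tr_Wv_0q^{e_0-a/24}$. Zhu's recursion [Z] for the Virasoro algebra
says that
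$$T_W(v_{n+1})=\vartheta T_W(v_n)+\sum_{l\ge2}E_{2l}\,T_W(e[2l-2]v_n),$$
where $\vartheta$ is the Serre derivative and the $E_{2l}$ are suitably
normalized Eisenstein series. By the Virasoro relations $e[2l-2]v_n$ is a
multiple of $v_{n-l+1}$, or is 0 if $l>n+1$. Hence
$T_W(v_n)=D_nT_W(\vac)$, where
$$D_n=\vartheta^n+\sum_{m<n}F_{n,m}\vartheta^m$$
and $F_{n,m}$ is a modular form of level 1 and weight $2(n-m)$ which does
not depend on $W$.

The module $M_i$ is an orthogonal sum of such modules $W$, on each of which
$f_0$ is a scalar. Summing over them gives
$$T_i(v_n,\tau)=(D_nZ_i)(\tau,\tau),$$
where $D_n$ acts on the first variable. Let $G(\tau_1,\tau_2)$ be the
difference of the two sides in the lemma. As $D_n$ is a modular differential
operator from weight 0 to weight $2n$, we have
$$(D_nG)(\tau,\tau)=\tau^{-2n}T_i(v_n,-1/\tau)-\sum_jS_{ij}T_j(v_n,\tau)=0.$$
Each $D_n$ is monic of order $n$. So all derivatives of $G$ with respect to
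$\tau_1$ vanish on the diagonal, and $G=0$. This proves lemma 3.1.

For a positive measure $\mu$ on $[0,\infty)$ and $s>0$ we put
$$\hat\mu(s)=\int\exp(-2\pi s(h-a/24))\,d\mu(h).$$
Let $M_i(h)$ be the eigenspace of $e_0$ on $M_i$ with eigenvalue $h$. For
$t>0$ let $\mu_{i,t}$ be the atomic measure with
$$\mu_{i,t}(\{h\})=\exp(-\pi b/12t)\Tr_{M_i(h)}\exp(-2\pi t(f_0-b/24)).
\eqno{3.2}$$
By convergence of measures we mean convergence of the integrals of
continuous functions of compact support.

\proclaim Lemma 3.3. As $t$ tends to 0 the measures $\mu_{i,t}$ converge to
a positive measure $\mu_i$, and $\hat\mu_{i,t}(s)$ tends to $\hat\mu_i(s)$.
We have
$$\hat\mu_i(s)=\sum_jS_{ij}\chi_{K_j}(1/s),\qquad
\sum_iS_{0i}\hat\mu_i(s)=\chi_A(1/s).$$

Proof. By lemma 3.1,
$$\eqalign{
\hat\mu_{i,t}(s)&=\exp(-\pi b/12t)Z_i(is,it)\cr
&=\sum_jS_{ij}\Tr_{M_j}\exp(-2\pi(e_0-a/24)/s)\exp(-2\pi f_0/t).\cr}$$
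By dominated convergence this tends to $\sum_jS_{ij}\chi_{K_j}(1/s)$. If the
Laplace transforms of positive measures on $[0,\infty)$ converge for all
$s>0$, then the measures converge, and the limit of the transforms is the
transform of the limit [F, XIII.1, theorem 2a]. This gives $\mu_i$ and the
first formula. Lemma 3.1 also gives
$$\sum_iS_{0i}\hat\mu_{i,t}(s)=\exp(-\pi b/12t)Z_0(i/s,i/t),$$
and the right hand side tends to $\chi_A(1/s)$. This proves lemma 3.3.

From now on we write $\mu$ and $\mu_t$ for $\mu_0$ and $\mu_{0,t}$. By 2.1
and lemma 3.3,
$$S_{00}\chi_A(1/s)\le\hat\mu(s)\le S_{00}^{-1}\chi_A(1/s).\eqno{3.4}$$
In particular $\mu$ is not 0. We define $h_0$ to be the smallest point of
its support.

\proclaim Lemma 3.5. The limits $a_*$ and $C_A$ exist, and $a_*=a-24h_0$. We
have $C_A>0$ if and only if $\mu(\{h_0\})>0$. If $a$ is irrational then
$a_*\ge1$.

Proof. Let $\nu$ be a nonzero positive measure on $[0,\infty)$ with
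$\hat\nu(s)$ finite for $s>0$, and let $x$ be the smallest point of its
support. As $s$ tends to infinity, $s^{-1}\log\hat\nu(s)$ tends to
$-2\pi(x-a/24)$, and $\exp(2\pi s(x-a/24))\hat\nu(s)$ tends to
$\nu(\{x\})$. We apply this to $\mu$ and to $\sum_iS_{0i}\mu_i$, whose
transform is $\chi_A(1/s)$. Together with 3.4 this gives the first two
statements.

If $a$ is irrational then the universal Virasoro vertex operator algebra of
central charge $a$ is simple, so it is contained in $A$. Its graded
dimension is $\prod_{m\ge2}(1-q^m)^{-1}$, so $a_*\ge1$. This proves lemma
3.5.

\proclaim Lemma 3.6. Suppose that $x$ is in the support of $\mu$ and is not
an accumulation point of $\Sigma(e)$. Then $x\in\Sigma(e)$, and
$\mu_t(\{x\})$ tends to $\mu(\{x\})>0$.

Proof. Choose an open interval around $x$ containing no other point of
$\Sigma(e)$. On this interval each $\mu_t$ is concentrated at $x$. Hence so
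is $\mu$, and the masses at $x$ converge. The limit is not 0, as $x$ is in
the support of $\mu$. This proves lemma 3.6.

\proclaim 4.~Galois conjugates.

In this section we prove theorem 1.1. Let $\gamma$ be a $\sigma$-linear
automorphism of $V$ such that $e$ and $e'=\gamma(e)$ are both unitary. We
put a prime on everything attached to $e'$; in particular $\hat\mu'$ is
defined using $a'=\sigma(a)$. We have $f'=\gamma(f)$ and $a+b=a'+b'=c$. The
first lemma below will be used when $a'<a$, and the second when $a'>a$.

\proclaim Lemma 4.1. $\hat\mu(s)=\exp(\pi(a-a')/12s)\,\hat\mu'(s)$.

Proof. By lemma 3.3,
$$\hat\mu(s)=\exp(\pi a/12s)\sum_jS_{0j}\Tr_{K_j}\exp(-2\pi L_0/s).$$
We have to show that the sum is the same for $e$ and $e'$.

For a $V$-module $M$, let $M^\gamma$ be the same abelian group, with
$\lambda\in\C$ acting as $\sigma^{-1}(\lambda)$ and $v\in V$ acting as
$\gamma^{-1}(v)$. This is a $V$-module, because the identities defining a
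module have integer coefficients. The identity map from $M$ to $M^\gamma$ is
$\sigma$-linear, and takes $L_0$ to $L_0$ and $f_0$ to $f'_0$.

So $M_j^\gamma$ is isomorphic to $M_{p(j)}$ for some permutation $p$. The
eigenvalues of $L_0$ are rational, so they are fixed by $\sigma$. Therefore
$M_j$ and $M_{p(j)}$ have the same graded dimension, and so do $K_j$ and
$K'_{p(j)}$. By 2.1 we also have $S_{0j}=S_{0p(j)}$. This proves lemma 4.1.

\proclaim Lemma 4.2. For each $h\in\Sigma(e)$ we have
$\mu_t(\{h\})=O(\exp(\pi(a-a')/12t))$ as $t$ tends to 0.

Proof. The map $\gamma$ takes the eigenspace of $e_0$ on $V_n$ with
eigenvalue $h$ onto the eigenspace of $e'_0$ on $V_n$ with eigenvalue
$\sigma(h)$. So $\sigma(h)$ is real, and these spaces have the same
dimension $d_n$. By 3.2,
$$\eqalign{
\mu_t(\{h\})&=\exp(-\pi b/12t)\exp(2\pi t(h+b/24))
\sum_nd_n\exp(-2\pi tn),\cr
\mu'_t(\{\sigma(h)\})&=\exp(-\pi b'/12t)\exp(2\pi t(\sigma(h)+b'/24))
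\sum_nd_n\exp(-2\pi tn).\cr}$$
The second expression is bounded as $t$ tends to 0, because $\hat\mu'_t(1)$
converges. Dividing the first by the second and using $b'-b=a-a'$ gives the
result. This proves lemma 4.2.

We can now prove theorem 1.1. As $\sigma(a)\ne a$, the number $a$ is
irrational, so $h_0\le(a-1)/24$ by lemma 3.5.

First suppose that $a'<a$, and put $\delta=\pi^2(a-a')/6>0$. Then
$$\exp(\pi(a-a')/12s)=1+\int_0^\infty\exp(-2\pi sx)\kappa(x)\,dx,\qquad
\kappa(x)=\sum_{m\ge1}{\delta^mx^{m-1}\over m!\,(m-1)!}.$$
Let $\nu$ be the translate of $\mu'$ by $(a-a')/24$. Lemma 4.1 and the
uniqueness of Laplace transforms show that $\mu=\nu+\nu*\kappa$. The measure
$\nu$ is positive and nonzero, and $\kappa(x)>0$ for all $x\ge0$. So the
support of $\mu$ is a half line, which must be $[h_0,\infty)$. By lemma 3.6
it lies in the closure of $\Sigma(e)$. It follows that $h_0$ is an
accumulation point and that $\Sigma(e)$ is dense modulo 1.

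Now suppose that $a'>a$. By lemma 4.2, $\mu_t(\{h\})$ tends to 0 for every
$h\in\Sigma(e)$. By lemma 3.6 every point in the support of $\mu$ is then an
accumulation point of $\Sigma(e)$, and in particular $h_0$ is one. Also
$b'<b$, so the first case applied to $f$ shows that $\Sigma(f)$ is dense
modulo 1. The operator $e_0+f_0$ has integer eigenvalues on $V$, so
$\Sigma(e)$ is dense modulo 1 as well. This proves theorem 1.1.

\proclaim 5.~Arbitrary irrational central charge.

In this section we prove theorem 1.2. The main step is to show that $a$ is
rational if $A$ has as many states as its central charge allows. We will
deduce from this assumption that the $M_i$ have finite length over
$A\otimes B$, and for that we need to know that no module is much smaller
than the algebra.

Let $U$ be the subalgebra of $V$ generated by $A$ and $B$. It contains
$\omega$ and is stable under $\theta$. It is isomorphic to $A\otimes B$,
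because the latter is simple. We write $U_{\le n}$ for the sum of the weight
spaces of weight at most $n$.

\proclaim Lemma 5.1. If $W$ is a nonzero $U$-submodule of some $M_i$, with
lowest weight $\lambda$, then $\dim U_{\le n}\le2\dim W_{\le\lambda+n}$ for
all $n\ge0$.

Proof. Choose an orthonormal basis of the quasiprimary vectors of $U$ of
positive weight, consisting of vectors $u^\alpha$ of weight $d_\alpha$ with
$(u^\alpha_m)^*=u^\alpha_{-m}$. (Take vectors fixed by $\theta$ and multiply
them by $i^{d_\alpha}$.) Then $\vac$ and the $L_{-1}^lu^\alpha$ form a basis
of $U$.

Let $R$ be the real vector space of families of complex polynomials
$P_\alpha$ of degree at most $n-d_\alpha$ such that
$P_\alpha(-m)=\overline{P_\alpha(m)}$ for real $m$. Its dimension is
$\dim U_{\le n}-1$. Given a nonzero element of $R$, put
$$v_m=\sum_\alpha P_\alpha(m)u^\alpha_m,$$
so that $v_m^*=v_{-m}$. Let $w\in W$ be a unit vector of weight $\lambda$,
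and put $p(m)=([v_m,v_{-m}]w,w)$. Then $p$ is an odd function of the integer
$m$, and $p(m)=\|v_{-m}w\|^2$ for $m>0$.

The commutator formula gives
$$[u^\alpha_m,u^\beta_{-m}]=\sum_{0\le j<d_\alpha+d_\beta}
{m+d_\alpha-1\choose j}(u^\alpha_{(j)}u^\beta)_0,$$
and for $j=d_\alpha+d_\beta-1$ we have
$u^\alpha_{(j)}u^\beta=\delta_{\alpha\beta}\vac$. Let $d\le n$ be the
largest value of $d_\alpha+\deg P_\alpha$ for $P_\alpha\ne0$. Then $p$ is a
polynomial of degree at most $2d-1$. Its coefficient of $m^{2d-1}$ is
$$\sum|\ell_\alpha|^2/(2d_\alpha-1)!>0,$$
where $\ell_\alpha$ is the leading coefficient of $P_\alpha$ and the sum is
over the $\alpha$ with $d_\alpha+\deg P_\alpha=d$.

So $p$ cannot vanish at all of $0,\pm1,\ldots,\pm n$. Hence the real linear
map taking an element of $R$ to $(v_{-1}w,\ldots,v_{-n}w)$ is injective. Its
target $W_{\lambda+1}\oplus\cdots\oplus W_{\lambda+n}$ has real dimension at
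most $2\dim W_{\le\lambda+n}-2$. This proves lemma 5.1.

\proclaim Lemma 5.2. If $a_*=a$ and $C_A>0$ then $a$ is rational.

Proof. We first show that each $M_i$ has finite length over $U$. Apply
section 3 with $e$ and $f$ exchanged. The measure 3.2 for $f$ on $V$ has
mass $\exp(-\pi a/12t)\chi_A(t)$ at 0, and this tends to $C_A$. So the
second formula of lemma 3.3 gives
$$\chi_B(1/s)\ge S_{00}C_A\exp(\pi bs/12).$$
Therefore $\exp(-\pi c/12t)\Tr_U\exp(-2\pi tL_0)$ has lower limit at least
$S_{00}C_A^2$ as $t$ tends to 0. Multiplying the inequality of lemma 5.1 by
$(1-q)q^n$ and summing over $n$ gives
$$\Tr_Uq^{L_0}\le2q^{-\lambda}\Tr_Wq^{L_0}\qquad(0<q<1).$$
By unitarity $M_i$ is an orthogonal sum of irreducible $U$-modules $W$.
Comparing with 2.1, we see that there are at most $2S_{0i}/(S_{00}C_A^2)$ of
them.

Each eigenspace of $f_0$ on $M_i$ is an orthogonal sum of irreducible
$A$-modules. The isotypic components of $W$ under $A$ are stable under $B$,
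so $W$ has just one. So only finitely many irreducible $A$-modules occur in
the $M_i$. Hence the traces $\phi(\tau)$ of $q^{e_0-a/24}$ on the
eigenspaces of $f_0$ in the $M_i$ span a finite dimensional space $X$.

By uniqueness of the coefficients of a Dirichlet series in $\tau_2$, the
space $X$ is also spanned by the functions $Z_i(\cdot,\tau_2)$. So by lemma
3.1 it is stable under $\tau\mapsto-1/\tau$. Each $\phi$ is a real power of
$q$ times a power series with integer coefficients, so $X$ is stable under
$\tau\mapsto\tau+1$ as well.

The rest is the argument of [A-M]. Choose a basis $\phi_1,\ldots,\phi_d$ of
$X$ from among the $\phi$, with leading exponents $\lambda_l$, such that
$\phi_1$ is the character of $A$ and $\lambda_1=-a/24$. Then $X$ is the
space of solutions of an equation
$$\vartheta^d\phi+\sum_{m<d}F_m\vartheta^m\phi=0.$$
The $F_m$ are quotients of Wronskians, so they are meromorphic modular forms
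of level 1, and hence homogeneous rational functions of $E_4$ and $E_6$.

Apply an automorphism $\sigma$ of $\C$ to the $q$-expansions. We get another
modular differential equation, with a basis of solutions
$$\phi_l^\sigma=q^{\sigma(\lambda_l)-\lambda_l}\phi_l.$$
Put $\epsilon=\sigma(\lambda_1)-\lambda_1$. It follows that
$\phi_1^\sigma(i/y)=\exp(-2\pi\epsilon/y)\phi_1(i/y)$ is a linear
combination of the $\phi_l^\sigma(iy)$.

On the other hand $\phi_1(i/y)$ is a nonzero linear combination of the
$\phi_l(iy)$. So as $y$ tends to infinity it is a nonzero multiple of a real
exponential, up to an exponentially small relative error. Dividing, we find
that $\exp(-2\pi\epsilon/y)$ differs by an exponentially small amount from a
finite linear combination $P(y)$ of functions $\exp(zy)$ with
${\rm Re}(z)\ge0$. Such a combination can only have a limit if it is
constant, so $P=1$. Therefore $\exp(-2\pi\epsilon/y)-1$ is exponentially
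small, and $\epsilon=0$. So $a$ is fixed by every automorphism of $\C$, and
is rational. This proves lemma 5.2.

We can now prove theorem 1.2. Lemma 3.5 gives $1\le a_*\le a$. If $h_0$ is
not an accumulation point of $\Sigma(e)$, then $C_A>0$ by lemmas 3.6 and
3.5, and then $a_*<a$ by lemma 5.2.

If $A$ is freely generated by fields of weights $d_1,\ldots,d_l$, then
$$\chi_A=q^{-a/24}\prod_{j}\prod_{m\ge d_j}(1-q^m)^{-1},
\qquad q=\exp(-2\pi t).$$
As $t$ tends to 0 this is asymptotic to a constant times
$t^{\sum(d_j-1/2)}\exp(\pi l/12t)$. So $a_*=l$ and $C_A=0$.

Finally suppose that $A$ is generated by $e$. We have $a>1$, so Verma
modules of positive highest weight are irreducible. If $K_j$ were nonzero
for some $j\ne0$ it would contain one of them, and $\chi_{K_j}(t)/\chi_A(t)$
would be unbounded as $t$ tends to 0. This contradicts lemma 3.3 and 3.4. So
$\hat\mu(s)=S_{00}\chi_A(1/s)$. With $\xi=(a-1)/24$, the transformation law
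of the Dedekind $\eta$ function gives
$$\eqalign{
\eta(is)\chi_A(1/s)
&=s^{-1/2}\bigl(\exp(2\pi\xi/s)-\exp(2\pi(\xi-1)/s)\bigr)\cr
&=\int_0^\infty\exp(-2\pi sx)\sqrt{2/x}\,
\bigl(\cosh(4\pi\sqrt{\xi x})-\cosh(4\pi\sqrt{(\xi-1)x})\bigr)\,dx.\cr}$$
The integrand is positive for all $x>0$, and $1/\eta$ is $q^{-1/24}$ times a
power series with positive coefficients. So the support of $\mu$ is
$[\xi,\infty)$, and by lemma 3.6 this lies in the closure of $\Sigma(e)$.
This proves theorem 1.2.

\proclaim 6.~Examples from graphs.

In this section we check the hypothesis of theorem 1.1 for the constructions
of Halpern and Obers [H-O]. We first recall their equations.

Let $V$ be the simple affine vertex operator algebra of $so_n$ at a positive
integer level $k$, with $n\ge5$. For each edge $ij$ of the complete graph on
$n$ vertices let $J^{ij}$ be $\sqrt{-1}$ times the standard generator of
rotations in the $ij$ plane. Then
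$$u_{ij}=(J^{ij}_{-1})^2\vac/2k$$
is a Virasoro vector of central charge 1, and it lies in the rational form
of example 2.4. We have $\omega=k(k+n-2)^{-1}\sum u_{ij}$.

Write $u\cdot v={1\over2}u_{(1)}v$. This product is 0 for disjoint edges.
The currents $X,Y,Z$ on the edges of a triangle span a copy of $sl_2$, and
its commutation relations give
$$X_0^2Y_{-1}^2\vac=2(Y_{-1}^2-Z_{-1}^2)\vac,\qquad
X_1Y_{-1}^2\vac=X_{-1}\vac,\qquad X_2Y_{-1}^2\vac=0.$$
Hence $u_{ij}\cdot u_{il}=(u_{ij}+u_{il}-u_{jl})/2k$. An idempotent
$e=\sum x_{ij}u_{ij}$ is a Virasoro vector of central charge $\sum x_{ij}$,
and $e$ is an idempotent if
$$x_{ij}=x_{ij}^2+{1\over k}\sum_{l\ne i,j}
(x_{ij}x_{il}+x_{ij}x_{jl}-x_{il}x_{jl})\eqno{6.1}$$
for all edges $ij$.

{\bf Example 6.2.} Put $N=n(n-1)/2$. When $1/k=0$ the equations 6.1 have
$2^N$ nondegenerate solutions, one for each graph on the $n$ vertices. By
the implicit function theorem they give $2^N$ real nondegenerate solutions
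for every large $k$. By B\'ezout's theorem there are no other isolated
solutions. The isolated solutions are permuted by the automorphisms of $\C$,
so all of them are defined over totally real number fields. So for each $n$
and all large $k$, theorem 1.1 applies to every graph whose central charge
is irrational.

{\bf Example 6.3.} Take $n=10$, and let $E$ be $k$ times the sum of the
$u_{ij}$ over the edges of the Petersen graph. Each edge of this graph meets
4 others, adjacent vertices have no common neighbour, and nonadjacent
vertices have exactly one. So
$$E\cdot E=(k+5)E-(k+8)\omega.$$
For $k>1$ we get two unitary Virasoro vectors
$$e_\pm={\omega\over2}\pm{E-(k+5)\omega/2\over\sqrt{(k-1)(k+7)}},$$
with central charges
$$a_\pm={15k\over2(k+8)}\left(3\mp\sqrt{k-1\over k+7}\right).$$
The number $(k-1)(k+7)=(k+3)^2-16$ is not a square for $k\ge3$, so for these
levels $e_+$ and $e_-$ are conjugate. At level 3 their central charges are
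$(135\mp9\sqrt5)/22$. For every $k\ge3$, theorem 1.1 shows that the weights
of $e_-$ are dense in $[(a_--1)/24,\infty)$, and that the weights of $e_+$
accumulate at a point not exceeding $(a_+-1)/24$.

\proclaim References.

\item{[A-M]} G. Anderson, G. Moore, Rationality in conformal field theory.
Comm. Math. Phys. 117 (1988) 441--450.
\item{[A-B]} A. Antunes, C. Behan, Coupled minimal conformal field theory
models revisited. Phys. Rev. Lett. 130 (2023) 071602, arXiv:2211.16503.
\item{[C-L-W-Y]} S. Collier, Y.-H. Lin, Y. Wang, X. Yin, Modular bootstrap
revisited. JHEP 09 (2018) 061.
\item{[D-L-M]} C. Dong, H. Li, G. Mason, Modular-invariance of trace
functions in orbifold theory and generalized moonshine. Comm. Math. Phys.
214 (2000) 1--56.
\item{[D-L]} C. Dong, X. Lin, Unitary vertex operator algebras. J. Algebra
397 (2014) 252--277.
\item{[F]} W. Feller, An introduction to probability theory and its
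applications, vol. II, second edition. Wiley 1971.
\item{[F-Z]} I. B. Frenkel, Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras. Duke Math. J. 66 (1992)
123--168.
\item{[H-K]} M. B. Halpern, E. Kiritsis, General Virasoro construction on
affine $g$. Mod. Phys. Lett. A 4 (1989) 1373.
\item{[H-K-O-C]} M. B. Halpern, E. Kiritsis, N. A. Obers, K. Clubok,
Irrational conformal field theory. Phys. Rep. 265 (1996) 1--138,
hep-th/9501144.
\item{[H-K-O-P-Y]} M. B. Halpern, E. Kiritsis, N. A. Obers, M. Porrati,
J. P. Yamron, New unitary affine-Virasoro constructions. Int. J. Mod. Phys.
A 5 (1990) 2275.
\item{[H-O]} M. B. Halpern, N. A. Obers, Graph theory, $SO(n)$ current
algebra and the Virasoro master equation. Comm. Math. Phys. 138 (1991) 63.
\item{[H-S]} M. B. Halpern, N. Sochen, Flat connections for characters in
irrational conformal field theory. Int. J. Mod. Phys. A 10 (1995) 1181.
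\item{[H]} Y.-Z. Huang, Vertex operator algebras and the Verlinde
conjecture. Commun. Contemp. Math. 10 (2008) 103--154.
\item{[K-M]} M. Krauel, M. Miyamoto, A modular invariance property of
multivariable trace functions for regular vertex operator algebras.
J. Algebra 444 (2015) 124--142, arXiv:1501.00124.
\item{[M]} A. Yu. Morozov, A. M. Perelomov, A. A. Rosly, M. A. Shifman,
A. V. Turbiner, Quasi-exactly-solvable quantal problems: one-dimensional
analogue of rational conformal field theories. Int. J. Mod. Phys. A 5 (1990)
803.
\item{[P-Q-R]} S. Pal, J. Qiao, S. Rychkov, Twist accumulation in conformal
field theory: a rigorous approach to the lightcone bootstrap. Comm. Math.
Phys. 402 (2023) 2169.
\item{[Z]} Y. Zhu, Modular invariance of characters of vertex operator
algebras. J. Amer. Math. Soc. 9 (1996) 237--302.
\bye
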